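# Sharp convergence rates for the discrete-time approximation of obliquely reflected BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the projected backward Euler scheme for the reflected BSDEs of optimal switching. The coefficients and switching costs are only Lipschitz, the diffusion may degenerate, and the driver depends on $Z$. In this setting Chassagneux and Richou proved convergence of order $1/4$ for $Y$ and $1/12$ for $Z$, up to logarithms. Under the same assumptions we prove order $1/2$ for $Y$ and $1/4$ for $Z$, without logarithms. We show that neither order can be improved.

## 1. Introduction

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Let
$$X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s\in\mathbb R^d .$$
For $j=1,\dots,d$, consider the system
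$$
\begin{aligned}
&Y^j_t=g^j(X_T)+\int_t^T f^j(X_s,Y_s,Z_s)\,ds-\int_t^T Z^j_s\,dW_s+K^j_T-K^j_t,\\
&Y^j_t\ge \max_{l\ne j}\{Y^l_t-c^{jl}(X_t)\},\qquad
\int_0^T\Big(Y^j_t-\max_{l\ne j}\{Y^l_t-c^{jl}(X_t)\}\Big)dK^j_t=0 .
\end{aligned}\tag{1}
$$
Here $Z^j$ is the $j$th row of $Z$, and $K^j$ is continuous and nondecreasing with $K^j_0=0$. We work under assumption (Hf) of [7], which reads as follows.

**Assumption (H).**

1. The functions $b,\sigma,f,g,c^{jl}$ are Lipschitz, and $f^j(x,y,z)$ depends on $z$ only through the row $z^j$.
2. $c^{jj}=0$, and $c^{jl}\ge c_0>0$ for $j\neq l$. Also $\inf_x(c^{ij}+c^{jl}-c^{il})>0$ for $i\ne j$, $j\ne l$.
3. $g^j\ge g^l-c^{jl}$ for all $j,l$.

Let $L\ge1$ bound all the Lipschitz constants, and let $L^Y$ be the Lipschitz constant of $f$ in $y$.

Take a grid $\pi=\{0=t_0<\dots<t_n=T\}$ with steps $h_k=t_{k+1}-t_k$ and mesh $h$. Take reflection dates $\{0,T\}\subset\Re\subset\pi$, with mesh $|\Re|\ge h$. Let $X^\pi_k$ be the Euler scheme of $X$. For $R\in(0,\infty]$, let $\xi_k$ be the increment $\Delta W_k=W_{t_{k+1}}-W_{t_k}$ with each coordinate truncated to $[-R,R]$. Put $\mathcal P^j(x,y)=\max_l\{y^l-c^{jl}(x)\}$.

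The scheme is $Y^\pi_n=\tilde Y^\pi_n=g(X^\pi_n)$ and, for $k<n$,
$$
\begin{aligned}
Z^\pi_k&=h_k^{-1}\,\mathbb E_{t_k}[Y^\pi_{k+1}\xi_k^\top],\\
\tilde Y^\pi_k&=\mathbb E_{t_k}[Y^\pi_{k+1}]+h_kf(X^\pi_k,\tilde Y^\pi_k,Z^\pi_k),\\
Y^\pi_k&=\mathcal P(X^\pi_k,\tilde Y^\pi_k)\ \text{ if }t_k\in\Re,\qquad Y^\pi_k=\tilde Y^\pi_k\ \text{ otherwise.}
\end{aligned}\tag{2}
$$
It is well defined when $L^Yh<1$.

### 1.2 Previous results

Chassagneux, Elie and Kharroubi [5] introduced (2) with $R=\infty$. For drivers $f^j(x,y^j)$ they obtained order $1/2-\varepsilon$ for $Y$, and order $1/2$ if the costs are constant. For drivers depending on $z$ their rate is logarithmic. For classical switching problems, Gassiat, Kharroubi and Pham [8] obtained the error $(h\log(1/h))^{1/2}$ with state-dependent costs.

To our knowledge, the best result under (H) is the main theorem of Chassagneux and Richou [7]. It requires $R$ to be small. With $\alpha=\log(2T/h)$, or $\alpha=1$ for constant costs, the mean-square errors compare as follows.

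| Result | Reflection dates | $Y$ | $Z$ |
|---|---|---|---|
| [7], part (i) | mesh $\sim h^{1/2}$ | $h^{1/2}\alpha$ | none |
| [7], part (ii) | mesh $\sim h^{1/3}$ | $h^{1/3}\alpha$ | $h^{1/6}\sqrt\alpha$ |
| Theorem 1 below | $\Re=\pi$ | $h$ | $h^{1/2}$ |

Dependence on $z$ also causes difficulty for scalar reflected equations. Bouchard and Chassagneux [2] reach order $1/2$ for $Y$ when the obstacle is $C^2_b$ with Lipschitz second derivative. For a penalty scheme with two barriers, Lee and Park [12] obtain order $1/2$ when the driver is independent of $z$, and $1/4$ otherwise.

### 1.3 New results

Write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm and $\langle x\rangle=1+|x|$.

**Theorem 1.** *Assume (H). Fix $R\in(0,\infty]$, $\vartheta\in(0,1)$ and $p\in[2,\infty)$. There are $C,m$ such that, for all $x$ and all grids $\Re\subset\pi$ with $L^Yh\le\vartheta$,*
$$\Big\|\max_{0\le k\le n}\big(|Y_{t_k}-Y^\pi_k|+|Y_{t_k}-\tilde Y^\pi_k|\big)\Big\|_p\le C\langle x\rangle^m|\Re|^{1/2},\tag{3}$$
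$$\mathbb E\sum_{k=0}^{n-1}\int_{t_k}^{t_{k+1}}|Z_s-Z^\pi_k|^2\,ds\le C\langle x\rangle^m|\Re|^{1/2}.\tag{4}$$
*In particular, for $\Re=\pi$ the scheme has order $1/2$ for $Y$ and order $1/4$ for $Z$.*

Besides the better exponents, one choice of $\Re$ now serves both components. The maximum is inside the $L^p$ norm, and truncation of the Brownian increments is optional.

**Theorem 2.** *There are data satisfying (H), with $d=2$, $T=1$, $X=x+W$ and $f=0$, and a constant $c_*>0$, with the following properties for all $n\ge2$.*

*(a) If $\Re=\pi$ is uniform with $n$ steps, then $|Y_0-Y^\pi_0|\ge c_*n^{-1/2}$.*

*(b) For every grid with $n$ steps and all $\mathcal F_{t_k}$-measurable matrices $V_k$,*
$$\mathbb E\sum_k\int_{t_k}^{t_{k+1}}|Z_s-V_k|^2\,ds\ge c_*n^{-1/2}.$$

Thus (3) is sharp for this scheme even when $X$ is simulated exactly. The order in (4) is the best possible for any adapted approximation that is constant between the dates of a deterministic grid.

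### 1.4 Method

The usual analysis bounds the error on $Y$ by the $L^2$ time regularity of $Z$. By Theorem 2(b), that route cannot give more than order $1/4$. We instead bound the *signed* partial sums of the local errors. This suffices because an optimal strategy switches only a few times. Two estimates are needed.

* Proposition 4.2 shows that $Z$ is within $\sqrt h$, in $L^1(dt)$, of a Gaussian-smoothed gradient of the value function. It uses the monotonicity of $K$.
* Proposition 5.2 is a quadrature estimate of order $\sqrt h$, along a degenerate diffusion, for functions with Lipschitz constant of order $h^{-1/2}$.

We borrow several ideas. The optimal strategy is that of Hu and Tang [9], and delaying switches to the grid appears in [5, 7, 8]. Truncation as a way to make the scheme monotone comes from [6, 7]. Time regularity by Brownian scaling is classical for American options [10]. Lemma 5.1 uses coupling with a change of measure, in the spirit of [1]. The dyadic argument in Proposition 5.2 is that of Lê's stochastic sewing lemma [11], which was applied to quadrature errors with nondegenerate noise in [3].

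## 2. Preliminaries

### 2.1 Conventions and standard facts

Fix $\bar T$ and let the horizon $T$ range over $(0,\bar T]$. The constants $C,m$ may change from line to line. They depend on the coefficients, $\bar T$, $R$, $\vartheta$ and the exponent $p\in[2,\infty)$. **They never depend on $x$, $T$ or the grids.**

We write $\Lambda(x)$ for any weight $C\langle x\rangle^m$, and $\Lambda(x,x')=\Lambda(x)+\Lambda(x')$. Further notation:

* $U^*=\sup_t|U_t|$, $\operatorname{Var}$ is total variation, and $|\cdot|_\infty$ is the maximum norm.
* $f_s=f(X_s,Y_s,Z_s)$ and $f^\pi_k=f(X^\pi_k,\tilde Y^\pi_k,Z^\pi_k)$.
* $\mathcal D=\max_k|X_{t_k}-X^\pi_k|$.
* $\rho(t)=(T-t)^{-1/2}$. Note that $\rho\ge\bar T^{-1/2}$ and $\int_0^T\rho\le2\bar T^{1/2}$.

We use the following known result ([4]; see [7, Proposition 4.1]). Under (H), system (1) has a unique square-integrable solution, and $Y^*$, $\int_0^T|Z|^2$ and $K_T$ have finite moments of all orders.

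Let $u(t,x)$ be the value $Y_0$ for the horizon $T-t$ and starting point $x$, with $u(T,\cdot)=g$. As usual, uniqueness gives the Markov property: given $\mathcal F_t$, the solution after time $t$ is the solution with horizon $T-t$ started from $X_t$. In particular $Y_t=u(t,X_t)$.

We also use three standard facts.

**(F1) SDE estimates.** We have $\|X^*\|_p+\|\max_k|X^\pi_k|\|_p\le C\langle x\rangle$ and $\|\mathcal D\|_p\le C\langle x\rangle\sqrt h$. For bounded $\delta$,
$$\big\|\sup_{s\le\delta}|X_s-x|\big\|_p\le C\langle x\rangle\sqrt\delta,\qquad \|X_\delta-x-\sigma(x)W_\delta\|_p\le C\langle x\rangle\delta .$$

**(F2) Dual Doob inequality.** For nonnegative, not necessarily adapted, $\gamma$,
$$\Big\|\sum_k\mathbb E_{t_k}\gamma_k\Big\|_p\le p\Big\|\sum_k\gamma_k\Big\|_p,\qquad\Big\|\int_0^T\mathbb E_t\gamma_t\,dt\Big\|_p\le p\Big\|\int_0^T\gamma_t\,dt\Big\|_p .$$

**(F3) Linearization.** We can write $f^j(x,y,z)-f^j(x,y,z')=\beta\cdot(z^j-z'^j)$ with $\beta$ measurable and $|\beta|\le L$. Suppose $D$ is $\mathcal F_t$-measurable and
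$$D\le\Theta-\int_t^TV_s\cdot(dW_s-\beta_s\,ds),$$
where $\Theta\in L^2$, $V$ and $\beta$ are progressive, $\mathbb E\int|V|^2<\infty$ and $|\beta|\le L$. Girsanov's theorem and Cauchy–Schwarz then give $\|D^+\|_2\le C\|\Theta\|_2$.

### 2.2 A priori bounds

**Lemma 2.1.** *Let $U=U_0+\int_0^\cdot H\,dW-A$ be càdlàg, adapted and $\mathbb R^d$-valued, with $A$ of finite variation. Then*
$$\int_0^T|H|^2ds\le|U_T|^2+2U^*\operatorname{Var}A-2\int_0^TU_{s-}^\top H_s\,dW_s.\tag{5}$$
*Suppose further that $A=V+K$, where $V_0=K_0=0$ and $K$ is componentwise nondecreasing. If $\mu:=\|(\int|H|^2)^{1/2}\|_p<\infty$, $\|U^*\|_p\le M$ and $\|\operatorname{Var}V\|_p\le C(M+\mu)$, then $\mu+\|K_T\|_p\le CM$.*

*Proof.* Inequality (5) is Itô's formula for $|U|^2$, after dropping $|U_0|^2$ and the squared jumps. The decomposition of $U$ and the Burkholder–Davis–Gundy (BDG) inequality give $\|K_T\|_p\le C(M+\mu)$. Taking $L^{p/2}$ norms in (5) then gives $\mu^2\le CM(M+\mu)$. ∎

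**The optimal strategy.** Fix $(t,j)$ and set $(\tau_0,\alpha_0)=(t,j)$. Let $\tau_q$ be the first $s\in[\tau_{q-1},T]$ at which
$$Y_s^{\alpha_{q-1}}=Y^l_s-c^{\alpha_{q-1}l}(X_s)\quad\text{for some }l\ne\alpha_{q-1},$$
and let $\alpha_q$ be the least such $l$. If there is no such time, set $\tau_q=\infty$ and $\alpha_q=\alpha_{q-1}$. Put $N=\#\{q\ge1:\tau_q\le T\}$, and $a_s=\alpha_q$ on $[\tau_q,\tau_{q+1})$.

By (1), $K^{\alpha_q}$ is constant on $[\tau_q,\tau_{q+1}\wedge T]$. Summing the equation over these intervals gives
$$Y^j_t=Y^{\alpha_q}_{\tau_q\wedge T}+\int_t^{\tau_q\wedge T}f^{a_s}_s\,ds-\int_t^{\tau_q\wedge T}Z^{a_s}_s\,dW_s-\sum_{i=1}^{q\wedge N}c^{\alpha_{i-1}\alpha_i}(X_{\tau_i}).\tag{6}$$

**Lemma 2.2.** *We have $|u(t,x)|\le C\langle x\rangle$ and, uniformly in $(t,j)$,*
$$\Big\|Y^*+\Big(\int_0^T|Z|^2ds\Big)^{1/2}+|K_T|+N\Big\|_p\le C\langle x\rangle .$$

*Proof.* The last sum in (6) is at least $c_0(q\wedge N)$. By BDG and monotone convergence,
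$$\|N\|_p\le C\Big\|1+X^*+Y^*+\Big(\int_0^T|Z|^2ds\Big)^{1/2}\Big\|_p<\infty .$$
So we may let $q\to\infty$ in (6). Drop the costs and linearize between $Z$ and $0$. Then (F3) gives
$$\|(Y^j_t)^+\|_2\le C\langle x\rangle+C\int_t^T\|Y_s\|_2\,ds.$$
Dropping $K^j$ in (1) gives the same bound for $(Y^j_t)^-$. By Gronwall's lemma $|Y_0|\le C\langle x\rangle$ for every horizon. This bounds $u$, and hence $Y^*$. Lemma 2.1 bounds $Z$ and $K$, and the bound on $N$ follows. ∎

To interpolate the scheme, set $U_t=\mathbb E_tY^\pi_{k+1}$ on $[t_k,t_{k+1})$ and $U_T=Y^\pi_n$. By martingale representation,
$$U_t=U_0+\int_0^t\hat Z\,dW-\sum_{0<t_k\le t,\ k<n}h_kf^\pi_k-K^\pi_t,\qquad K^\pi_t=\sum_{0<t_k\le t}(Y^\pi_k-\tilde Y^\pi_k).$$
The process $K^\pi$ is componentwise nondecreasing. Let $\Pi$ be the orthogonal projection of $L^2(dt\otimes\mathbb P)$ onto adapted step processes:
$$(\Pi V)_t=h_k^{-1}\mathbb E_{t_k}\int_{t_k}^{t_{k+1}}V_s\,ds\qquad\text{for }t\in[t_k,t_{k+1}).$$

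**Lemma 2.3.**

*(a) $|Y^\pi_k|+|\tilde Y^\pi_k|\le C\langle X^\pi_k\rangle$.*

*(b) Replacing $R$ by another fixed level $R'\in(0,\infty]$ changes $Y^\pi_k$ and $\tilde Y^\pi_k$ by at most $Ch\langle X^\pi_k\rangle$.*

*(c) $|Z^\pi_k-(\Pi\hat Z)_{t_k}|\le Ch\langle X^\pi_k\rangle$, and*
$$\Big\|\Big(\int_0^T|\hat Z|^2ds\Big)^{1/2}+\sum_kh_k|f^\pi_k|+|K^\pi_T|\Big\|_p\le C\langle x\rangle .$$

*Proof.* The coordinates of $\xi_k$ are independent and symmetric, and $|\xi_k-\Delta W_k|\le R^{-3}|\Delta W_k|^4$. So for $\mathcal F_{t_k}$-measurable $\beta$ with $|\beta|\le L$,
$$\mathbb E_{t_k}\xi_k=0,\qquad\mathbb E_{t_k}(1+\beta\cdot\xi_k)^2\le1+L^2h_k,\qquad\|\xi_k-\Delta W_k\|_2\le Ch_k^2.\tag{7}$$
Suppose that $v^j=\mathbb E_{t_k}[(1+\beta^j\cdot\xi_k)w^j]+\chi^j$ for all $j$, with such $\beta^j$ and with $|\chi|\le h_k(L^Y|v|+\gamma)$. Then
$$|v-\chi|_\infty^2\le(1+L^2h_k)\mathbb E_{t_k}|w|_\infty^2,\qquad(1-\vartheta)|\chi|\le h_k(L^Y|v-\chi|+\gamma).$$
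Consequently
$$|v|_\infty^2\le(1+Ch_k)\mathbb E_{t_k}|w|_\infty^2+Ch_k\gamma^2.\tag{8}$$
Also, $\mathcal P(x,\cdot)$ is $1$-Lipschitz for $|\cdot|_\infty$, and $\mathcal P(x,0)=0$.

For (a), linearize between $Z^\pi_k$ and $0$. Iterate (8) with $v=\tilde Y^\pi_k$, $w=Y^\pi_{k+1}$ and $\gamma=C\langle X^\pi_k\rangle$.

For (b), let $v,w$ be the corresponding differences between the two schemes, and mark the second scheme by a prime. Linearization produces the extra term $\beta^j\cdot\mathbb E_{t_k}[Y'^j_{k+1}(\xi_k-\xi'_k)]$. By (a) and (7), we can iterate (8) with $\gamma=Ch\langle X^\pi_k\rangle$.

For (c), we have $(\Pi\hat Z)_{t_k}=h_k^{-1}\mathbb E_{t_k}[Y^\pi_{k+1}\Delta W_k^\top]$, so the first claim follows from (a) and (7). Together with (F2), it gives
$$\Big\|\sum_kh_k|f^\pi_k|\Big\|_p\le C\langle x\rangle+C\Big\|\Big(\int_0^T|\hat Z|^2ds\Big)^{1/2}\Big\|_p .$$
The right side is finite by (a) and BDG. Doob's inequality gives $\|U^*\|_p\le C\langle x\rangle$, and Lemma 2.1 concludes. ∎

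## 3. Regularity of the value function

**Proposition 3.1.** *For $t,t'\in[0,T]$ and $x,x'\in\mathbb R^d$,*
$$|u(t,x)-u(t',x')|\le\Lambda(x,x')\Big(|x-x'|+\big|\sqrt{T-t}-\sqrt{T-t'}\big|\Big).$$

The time term is at most $|t-t'|^{1/2}$. For $t<T$ it is also at most $|t-t'|\rho(t)$.

*Proof.* Let $v(S,x)$ be the value $Y_0$ for horizon $S$. Take $\lambda\in[1,2]$ with $\lambda S\le\bar T$. By Brownian scaling, $v(\lambda S,x')=Y'_0$, where $(X',Y',Z',K')$ solves the system on $[0,S]$ from $x'$ with the same $g,c$ and with coefficients
$$\lambda b,\qquad\sqrt\lambda\,\sigma,\qquad f_\lambda(x,y,z)=\lambda f(x,y,z/\sqrt\lambda).$$
Drive this system by the same $W$ as the solution $(X,Y,Z,K)$ with horizon $S$. Lemma 2.2 holds for both systems.

Put $\Delta=|x-x'|+(\lambda-1)\sqrt S$. We have $|f_\lambda-f|\le C(\lambda-1)(1+|x|+|y|+|z|)$. Hence SDE stability and Lemma 2.2 give
$$\|(X-X')^*\|_4+\Big\|\int_0^S|f_\lambda-f|(X'_s,Y'_s,Z'_s)\,ds\Big\|_2\le\Lambda(x,x')\Delta .$$

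Take the optimal strategy of $Y$ from $(t,j)$. Along it, the primed solution satisfies (6) with "$\ge$" in place of "$=$", because $K'$ is nondecreasing and $Y'$ obeys its constraints. Subtract the two relations, let $q\to\infty$, and apply (F3) with
$$\Theta=C(N+1)(X-X')^*+C\int_t^S|Y_s-Y'_s|\,ds+\int_0^S|f_\lambda-f|(X'_s,Y'_s,Z'_s)\,ds .$$
Then exchange the roles of the two solutions. This gives
$$\|Y_t-Y'_t\|_2\le\Lambda(x,x')\Delta+C\int_t^S\|Y_s-Y'_s\|_2\,ds .$$
Since $(\lambda-1)\sqrt S\le3(\sqrt{\lambda S}-\sqrt S)$, Gronwall's lemma proves the claim when the ratio of the two horizons lies in $[1,2]$.

For the remaining case, note that (H) gives $g^{\alpha_N}(x)-\sum_{i\le N}c^{\alpha_{i-1}\alpha_i}(x)\le g^j(x)$. Taking expectations in (6), with $t=0$ and $q\to\infty$, yields
$$v^j(S,x)\le g^j(x)+L\,\mathbb E\big[(N+1)\sup_{s\le S}|X_s-x|\big]+\mathbb E\int_0^S|f_s|\,ds .$$
By (1), also $v^j(S,x)\ge\mathbb Eg^j(X_S)-\mathbb E\int_0^S|f_s|\,ds$. Thus $|v(S,x)-g(x)|\le\Lambda(x)\sqrt S$. This handles horizons $S'>2S\ge0$, for which $\sqrt S+\sqrt{S'}\le6(\sqrt{S'}-\sqrt S)$. ∎

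By continuity, $Y_t=u(t,X_t)$ holds almost surely for all $t$ simultaneously. Proposition 3.1 and (F1) also give
$$\|u(t+\delta,X_\delta)-u(t,x+\sigma(x)W_\delta)\|_2\le\Lambda(x)\,\delta\rho(t)\qquad(t<t+\delta\le T).\tag{9}$$

## 4. Regularity of $Z$

For $0<\delta\le4\bar T$, define the smoothed gradient
$$\zeta_\delta(t,x)=\delta^{-1}\mathbb E\big[u(t,x+\sigma(x)W_\delta)W_\delta^\top\big].$$
Since $\mathbb EW_\delta=0$, Proposition 3.1 gives
$$|\zeta_\delta(t,x)|\le\Lambda(x),\qquad|\zeta_\delta(t,x)-\zeta_\delta(t',x')|\le\frac{\Lambda(x,x')}{\sqrt\delta}\big(|x-x'|+|t-t'|\rho(t)\big).\tag{10}$$
By (9) and the Markov property, for $t+\delta\le T$,
$$\big|\delta^{-1}\mathbb E_t[Y_{t+\delta}(W_{t+\delta}-W_t)^\top]-\zeta_\delta(t,X_t)\big|\le\Lambda(X_t)\sqrt\delta\,\rho(t).\tag{11}$$

**Lemma 4.1.** *As $\delta\to0$, $\zeta_\delta(t,X_t)\to Z_t$ in $dt\otimes\mathbb P$-measure. Hence $|Z_t|\le\Lambda(X_t)$ a.e. Moreover, for stopping times $\tau\le\tau'\le T$ with $\tau'-\tau\le\delta$,*
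$$\big\||X_{\tau'}-X_\tau|+|Y_{\tau'}-Y_\tau|+|K_{\tau'}-K_\tau|\big\|_p\le\Lambda(x)\sqrt\delta.\tag{12}$$

*Proof.* Let $A=K+\int_0^\cdot f_s\,ds$. The first term in (11) equals
$$\delta^{-1}\mathbb E_t\int_t^{t+\delta}Z_s\,ds-\delta^{-1}\mathbb E_t\big[(A_{t+\delta}-A_t)(W_{t+\delta}-W_t)^\top\big].$$
The first part tends to $Z$ in $L^2(dt\otimes\mathbb P)$. The squared norm of the second part is at most
$$\frac d\delta\,\mathbb E\int_0^{T-\delta}|A_{t+\delta}-A_t|^2dt\le d\;\mathbb E\Big[\operatorname{Var}A\,\sup_{|s-t|\le\delta}|A_s-A_t|\Big].$$
This tends to $0$ by continuity of $A$ and dominated convergence. The first two claims now follow from (11) and (10).

In (12), the bound for $X$ follows from BDG, and the bound for $Y$ from Proposition 3.1. The bound for $K$ then follows from (1), BDG and $|Z_t|\le\Lambda(X_t)$. ∎

**Proposition 4.2.** *For each $\eta\in(0,4\bar T]$ there is an adapted process $\Xi^\eta\ge0$ such that*
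$$\Big\|\int_0^T\Xi^\eta_t\,dt\Big\|_p\le\Lambda(x)\sqrt\eta,$$
*and, for every $\delta\in(0,\eta]$, $\;|Z_t-\zeta_\delta(t,X_t)|\le\Xi^\eta_t$ a.e.*

*Proof.* Let $\kappa_\delta(t,x)$ be the expectation of $K_{\delta\wedge(T-t)}$ for the solution with horizon $T-t$ started from $x$. Its components are nonnegative and nondecreasing in $\delta$, and
$$\kappa_\delta(t,X_t)=\mathbb E_t[K_{(t+\delta)\wedge T}-K_t].$$

*Step 1: two neighbouring scales.* We claim that for $t<T$ and each row $j$,
$$|\zeta^j_\delta(t,x)-\zeta^j_{2\delta}(t,x)|\le C\delta^{-1/2}\kappa^j_{3\delta}(t,x)+\Lambda(x)\sqrt\delta\,\rho(t).\tag{13}$$
If $t+3\delta>T$, then $\sqrt\delta\rho(t)\ge3^{-1/2}$ and (13) follows from (10). So assume $t+3\delta\le T$.

Take expectations in (1), and use (9) and the bound $|f_s|\le\Lambda(X_s)$. For all $y$ and $0<s\le T-t$, we get
$$\big|u^j(t,y)-\mathbb Eu^j(t,y+\sigma(y)W_s)-\kappa^j_s(t,y)\big|\le\Lambda(y)\,s\rho(t).\tag{14}$$
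Let $Q_s$ be the heat semigroup on $\mathbb R^d$, and set
$$\phi(w)=u^j(t,x+\sigma(x)w),\qquad\psi=\phi-Q_\delta\phi .$$

The function $\psi$ is almost nonnegative. To see this, apply (14) at $y=x+\sigma(x)w$ with $s=\delta$. Use $\kappa^j_\delta\ge0$, the bound $|\sigma(y)-\sigma(x)|\le C\langle x\rangle|w|$, and Proposition 3.1. This gives
$$\psi(w)\ge-\Lambda(x)\langle w\rangle^m\big(\delta\rho(t)+\sqrt\delta\,|w|\big).$$
Hence $\mathbb E\psi^-(W_{2\delta})\le\Lambda(x)\delta\rho(t)$. Applying (14) at $y=x$, with $s=2\delta$ and $s=3\delta$, gives
$$\mathbb E\psi(W_{2\delta})=Q_{2\delta}\phi(0)-Q_{3\delta}\phi(0)\le\kappa^j_{3\delta}(t,x)+\Lambda(x)\delta\rho(t).$$
Since $|\psi|=\psi+2\psi^-$, the same upper bound holds for $\mathbb E|\psi(W_{2\delta})|$.

Now $\zeta^j_s(t,x)=\nabla Q_s\phi(0)$. Therefore
$$\zeta^j_\delta(t,x)-\zeta^j_{2\delta}(t,x)=\nabla Q_\delta\psi(0)=\delta^{-1}\mathbb E[\psi(W_\delta)W_\delta^\top].$$
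The densities $p_s$ of $W_s$ satisfy $|w|p_\delta(w)\le C\sqrt\delta\,p_{2\delta}(w)$. So the last expression has norm at most $C\delta^{-1/2}\mathbb E|\psi(W_{2\delta})|$, which proves (13).

*Step 2: summing over scales.* Put $\eta_i=2^{-i}\eta$ and
$$\Xi^\eta_t=C\sum_{i\ge1}\eta_i^{-1/2}\sum_j\mathbb E_t\big[K^j_{(t+3\eta_i)\wedge T}-K^j_t\big]+\Lambda(X_t)\sqrt\eta\,\rho(t).$$
Fix $\delta\le\eta$. By Lemma 4.1, $\zeta_{2^{-i}\delta}(t,X_t)\to Z_t$ a.e. along a subsequence. Sum (13) over the scales $2^{-i}\delta$, $i\ge1$. These lie in distinct intervals $(\eta_{i'}/2,\eta_{i'}]$ with $i'\ge1$, so the sum gives $|Z_t-\zeta_\delta(t,X_t)|\le\Xi^\eta_t$.

Finally, $\int_0^T(K^j_{(t+s)\wedge T}-K^j_t)\,dt\le sK^j_T$. By (F2) and Lemma 2.2,
$$\Big\|\int_0^T\Xi^\eta_t\,dt\Big\|_p\le C\|K_T\|_p\sum_i\sqrt{\eta_i}+\Lambda(x)\sqrt\eta\le\Lambda(x)\sqrt\eta.\qquad∎$$

**Corollary 4.3.** $\displaystyle\mathbb E\int_0^T|Z-\Pi Z|^2dt\le\Lambda(x)\sqrt h$.

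*Proof.* Let $0<\delta\le2h$ and $t+\delta\le T$, and put $G=W_{2\delta}-W_\delta$. Then
$$\mathbb E\zeta_\delta(t+\delta,X_\delta)=\delta^{-1}\mathbb E\big[u(t+\delta,X_\delta+\sigma(X_\delta)G)G^\top\big].$$
Since $\mathbb E[G\mid W_{2\delta}]=W_{2\delta}/2$, we also have
$$\zeta_{2\delta}(t,x)=\delta^{-1}\mathbb E\big[u(t,x+\sigma(x)W_{2\delta})G^\top\big].$$
By (F1), the two spatial arguments differ by at most $C\langle x\rangle\delta$ in $L^p$. So the two expressions differ by at most $\Lambda(x)\sqrt\delta\rho(t)$. Proposition 4.2 now gives, a.e.,
$$|Z_t-\mathbb E_tZ_{t+\delta}|\le\Xi^{2\delta}_t+\mathbb E_t\Xi^{2\delta}_{t+\delta}+\Lambda(X_t)\sqrt\delta\,\rho(t).$$

Extend $Z$ by $0$ outside $[0,T]$. Using $|Z_t|\le\Lambda(X_t)$ and Cauchy–Schwarz,
$$\mathbb E\int_{\mathbb R}|Z_{t+\delta}-Z_t|^2dt=2\,\mathbb E\int_0^TZ_t\cdot(Z_t-\mathbb E_tZ_{t+\delta})\,dt\le\Lambda(x)\sqrt\delta .$$
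Here the times $t>T-\delta$ contribute at most $\Lambda(x)\delta$.

The average $V_k=h^{-1}\int_{t_k-h}^{t_k}Z_r\,dr$ is $\mathcal F_{t_k}$-measurable. For $s\in[t_k,t_{k+1})$ it satisfies
$$|Z_s-V_k|^2\le h^{-1}\int_0^{2h}|Z_s-Z_{s-\delta}|^2d\delta.$$
Integrate in $s$, take expectations, and use that $\Pi$ is an orthogonal projection. ∎

## 5. Quadrature along a degenerate diffusion

Let $P_t$ be the semigroup of $X$. Fix a weight $\Lambda_0$, on which the constants in Lemma 5.1 and Proposition 5.2 may depend. Write $F\in\mathcal C_\delta$ if
$$|F(y)|\le\Lambda_0(y),\qquad|F(y)-F(y')|\le\delta^{-1/2}\Lambda_0(y,y')|y-y'| .$$
Note that $\mathcal C_\delta\subset\mathcal C_s$ for $s\le\delta$.

**Lemma 5.1.** *If $s>0$, $t\ge0$, $t+s\le\bar T$ and $F\in\mathcal C_s$, then*
$$|P_{t+s}F(x)-P_tF(x)|\le\Lambda(x)\Big(\sqrt s+\Big(\frac s{t+s}\Big)^{3/4}\Big).$$

*Proof.* For $t<s$ this follows from the growth bound on $F$. Assume $t\ge s$. We speed up the diffusion, and then cancel most of the resulting displacement by a drift acting on a final time interval.

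*The change of measure.* Set
$$\eta=s/t\le1,\qquad\lambda=1+\eta,\qquad\gamma=\sqrt\lambda-1\le\eta/2,\qquad\ell=t\sqrt\eta,\qquad t'=t-\ell .$$
For $r\le t$, define
$$V=W_{t'}\mathbf 1_{\{|W_{t'}|\le1\}},\qquad\theta=-\frac{\gamma V}{\sqrt\lambda\,\ell},\qquad W'_r=W_r+\theta\,(r-t')^+ .$$
Let $\Gamma=\exp(-\theta\cdot(W_t-W_{t'})-|\theta|^2\ell/2)$. Then $W'$ is a Brownian motion under $\Gamma\cdot\mathbb P$, and
$$\mathbb E\Gamma^2=\mathbb Ee^{|\theta|^2\ell}\le\mathbb Ee^{\eta^2|W_{t'}|^2/(4\ell)}\le(1-\eta^{3/2}/2)^{-d/2}.$$
Hence $\|\Gamma-1\|_2\le C\eta^{3/4}$.

Let $dX'=\lambda b(X')\,dr+\sqrt\lambda\,\sigma(X')\,dW'$ with $X'_0=x$. By scaling and uniqueness in law,
$$P_{t+s}F(x)=\mathbb E[\Gamma F(X'_t)].$$

*The displacement.* All norms below are under $\mathbb P$. Put
$$B_r=\sqrt\lambda\,W'_r-W_r=\gamma W_r-\gamma V(r-t')^+/\ell .$$
We have $|V|\le1$ and $\|V\|_p\le C\sqrt t$. Gronwall's lemma for the measure $(1+\ell^{-1}\mathbf 1_{r>t'})\,dr$, which has mass $t+1$, gives $\|\sup_{r\le t}|X'_r|\|_p\le C\langle x\rangle$. The equation for $X'$ then gives $\|\sup_{r\le t}|X'_r-x|\|_p\le C\langle x\rangle\sqrt t$.

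Write $X'_r-X_r=\sigma(x)B_r+I_r+J_r$, where
$$I_r=\int_0^r(b(X')-b(X))\,dv+\int_0^r(\sigma(X')-\sigma(X))\,dW,$$
$$J_r=\eta\int_0^rb(X')\,dv+\int_0^r(\sigma(X')-\sigma(x))\,dB .$$
For $r\le t$, the preceding bounds give
$$\|B_r\|_2\le C\eta\sqrt t,\qquad\|J_r\|_2\le C\langle x\rangle\eta t,\qquad\|I_r\|_2^2\le C\int_0^r\|X'_v-X_v\|_2^2\,dv .$$
Gronwall's lemma yields $\|X'_r-X_r\|_2\le C\langle x\rangle\eta\sqrt t$. Inserting this in the bound for $I$ gives $\|I_t\|_2\le C\langle x\rangle\eta t$.

At the final time, $B_t=\gamma(W_t-W_{t'}+W_{t'}\mathbf 1_{\{|W_{t'}|>1\}})$, so $\|B_t\|_2\le C\eta(\sqrt\ell+t)$. Since $\eta t=s$ and $\eta\sqrt\ell=\eta^{3/4}\sqrt s$, we obtain
$$\|X'_t-X_t\|_2\le C\langle x\rangle\big(s+\eta^{3/4}\sqrt s\big).$$

*Conclusion.* By Cauchy–Schwarz and the definition of $\mathcal C_s$,
$$|P_{t+s}F(x)-P_tF(x)|\le\big|\mathbb E[(\Gamma-1)F(X'_t)]\big|+\mathbb E|F(X'_t)-F(X_t)|\le\Lambda(x)(\eta^{3/4}+\sqrt s).$$
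Finally, $\eta\le2s/(t+s)$. ∎

**Proposition 5.2.** *Let $F_k\in\mathcal C_{h_k}$ and $A_k=\mathbb E_{t_k}\int_{t_k}^{t_{k+1}}(F_k(X_s)-F_k(X_{t_k}))\,ds$. Then*
$$\Big\|\max_{l\le n}\Big|\sum_{k<l}A_k\Big|\Big\|_p\le\Lambda(x)\sqrt h .$$

*Proof.* For $r\le t_k$, the Markov property and Lemma 5.1 give
$$|\mathbb E_rA_k|\le\Lambda(X_r)\int_{t_k}^{t_{k+1}}\big(\sqrt h+h^{3/4}(s-r)^{-3/4}\big)\,ds .$$
So for $\ell\ge h$,
$$\sum_{k:\ r\le t_k<r+\ell}|\mathbb E_rA_k|\le\Lambda(X_r)\big(\ell\sqrt h+h^{3/4}\ell^{1/4}\big).\tag{15}$$

Let $\ell_i=2^ih$, and let $I\ge0$ be the least index with $\ell_I\ge T$. Then $\ell_I\le2T$. Put $r_{-1}(k)=t_k$, and $r_i(k)=\ell_i\lfloor t_k/\ell_i\rfloor$ for $0\le i\le I$. Define
$$S_i=\sum_{k<n}\mathbb E_{r_i(k)}A_k .$$
Then $S_{-1}=\sum_kA_k$, while $|S_I|\le\Lambda(x)\sqrt h$ by (15) with $r=0$.

For $0\le i\le I$, write $S_{i-1}-S_i=\sum_qM_q$, where
$$M_q=\sum_{k:\ q\ell_i\le t_k<(q+1)\ell_i}\big(\mathbb E_{r_{i-1}(k)}A_k-\mathbb E_{q\ell_i}A_k\big).$$
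Each $M_q$ is $\mathcal F_{(q+1)\ell_i}$-measurable and satisfies $\mathbb E_{q\ell_i}M_q=0$. At most $2T/\ell_i$ of them are nonzero. Moreover,
$$\|M_q\|_p\le\Lambda(x)\big(\ell_i\sqrt h+h^{3/4}\ell_i^{1/4}\big).$$
For $i\ge1$ this is (15), applied to the block and to its two halves. For $i=0$ it follows from $\|A_k\|_p\le\Lambda(x)h_k$.

The BDG and Minkowski inequalities now give
$$\|S_{i-1}-S_i\|_p\le C\Big(\sum_q\|M_q\|_p^2\Big)^{1/2}\le\Lambda(x)\sqrt h\,\big(\ell_i^{1/2}+2^{-i/4}\big).$$
Both geometric sums over $0\le i\le I$ are bounded independently of $h$. Hence $\|S_{-1}\|_p\le\Lambda(x)\sqrt h$.

To insert the maximum, write
$$\sum_{k<l}A_k=\mathbb E_{t_l}S_{-1}-\sum_{k\ge l}\mathbb E_{t_l}A_k .$$
Doob's inequality controls the first term. By (15), the second is at most $\Lambda(X_{t_l})\sqrt h$. ∎

We apply this to the local errors of the scheme. Define
$$\bar Z_k=h_k^{-1}\mathbb E_{t_k}[Y_{t_{k+1}}\xi_k^\top],\qquad\varepsilon_k=\mathbb E_{t_k}\int_{t_k}^{t_{k+1}}f_s\,ds-h_kf(X_{t_k},Y_{t_k},\bar Z_k),$$
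and put $\mathcal E=\max_{l\le n}|\sum_{k<l}\varepsilon_k|$.

**Corollary 5.3.** $\|\mathcal E\|_p\le\Lambda(x)\sqrt h$.

*Proof.* Let $F_k(y)=f(y,u(t_k,y),\zeta_{h_k}(t_k,y))$. By Proposition 3.1 and (10), $F_k\in\mathcal C_{h_k}$ for a weight independent of $k$, $T$ and the grid.

For $s\in[t_k,t_{k+1})$, Propositions 3.1 and 4.2 and (10) give, a.e.,
$$|f_s-F_k(X_s)|\le L\,\Xi^h_s+\Lambda(X_s)\sqrt h\,\rho(s).$$
By (11), (7) and $\rho(t_k)\le\rho(s)$,
$$|F_k(X_{t_k})-f(X_{t_k},Y_{t_k},\bar Z_k)|\le\Lambda(X_{t_k})\sqrt h\,\rho(s).$$
Thus (F2) and Proposition 4.2 give $\|\sum_k|\varepsilon_k-A_k|\|_p\le\Lambda(x)\sqrt h$. Proposition 5.2 concludes. ∎

## 6. Proof of Theorem 1

### 6.1 The component $Y$

By Lemma 2.3(b), it suffices to prove (3) for $R=1/(L\sqrt d)$. For this level, $1+\beta\cdot\xi_k\ge0$ whenever $|\beta|\le L$.

**Step 1: the error along a sequence of modes.** Put $e_k=Y_{t_k}-Y^\pi_k$, $\tilde e_k=Y_{t_k}-\tilde Y^\pi_k$ and $\Delta K_k=K_{t_{k+1}}-K_{t_k}$. Subtract (2) from (1), and linearize between $\bar Z_k$ and $Z^\pi_k$:
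$$\tilde e^j_k=\mathbb E_{t_k}\big[(1+\beta^j_k\cdot\xi_k)e^j_{k+1}\big]+\varepsilon^j_k+\chi^j_k+\mathbb E_{t_k}\Delta K^j_k.\tag{16}$$
Here $\beta^j_k$ is $\mathcal F_{t_k}$-measurable with $|\beta^j_k|\le L$, and
$$\chi_k=h_k\big(f(X_{t_k},Y_{t_k},Z^\pi_k)-f^\pi_k\big),\qquad|\chi_k|\le h_k(L\mathcal D+L^Y|\tilde e_k|).$$

Fix $i<n$ and a mode $j$. Let $(a_k)_{i\le k\le n}$ be any adapted sequence of modes with $a_i=j$, and let $\nu$ be its number of changes. Put
$$\Gamma=\prod_{k=i}^{n-1}(1+\beta^{a_k}_k\cdot\xi_k)\ge0 .$$
By (7), the partial products form a martingale and $\mathbb E_{t_i}\Gamma^2\le e^{L^2\bar T}$. In particular,
$$\|\mathbb E_{t_i}[\Gamma\Theta]\|_2\le C\|\Theta\|_2\quad\text{for every }\Theta\in L^2.\tag{17}$$
Iterating (16) gives
$$\tilde e^j_i-\chi^j_i=\mathbb E_{t_i}[\Gamma(H+G)],\tag{18}$$
where
$$H=\tilde e_n^{a_n}+\sum_{k=i}^{n-1}\varepsilon_k^{a_k}+\sum_{k=i+1}^{n-1}\chi_k^{a_k},\qquad G=\sum_{k=i+1}^n\big(e_k^{a_{k-1}}-\tilde e_k^{a_k}\big)+\sum_{k=i}^{n-1}\mathbb E_{t_k}\Delta K_k^{a_k}.$$
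The sum of the $\varepsilon_k^{a_k}$ splits into at most $\nu+1$ stretches of constant mode. Each stretch contributes at most $2\mathcal E$. Hence
$$|H|\le C\mathcal D+2(\nu+1)\mathcal E+L\sum_{k=i+1}^{n-1}h_k|\tilde e_k|.\tag{19}$$
We now choose one sequence for which $G$ is almost nonnegative, and another for which it is almost nonpositive.

**Step 2: the strategy of the scheme.** If $i<k<n$ and $t_k\in\Re$, let $a_k$ be the least maximizer in the definition of $\mathcal P^{a_{k-1}}(X^\pi_k,\tilde Y^\pi_k)$. For the other $k>i$, let $a_k=a_{k-1}$. In both cases
$$Y_k^{\pi,a_{k-1}}=\tilde Y_k^{\pi,a_k}-c^{a_{k-1}a_k}(X^\pi_k).$$
The constraint in (1) then gives
$$e_k^{a_{k-1}}-\tilde e_k^{a_k}=Y_{t_k}^{a_{k-1}}-Y_{t_k}^{a_k}+c^{a_{k-1}a_k}(X^\pi_k)\ge-L\mathcal D\,\mathbf 1_{\{a_k\ne a_{k-1}\}} .$$
Since $K$ is nondecreasing, $G\ge-L\nu\mathcal D$.

To bound $\nu$, sum the switching costs:
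$$c_0\nu\le\sum_{k=i+1}^n\big(\tilde Y_k^{\pi,a_k}-Y_k^{\pi,a_{k-1}}\big)=\tilde Y_n^{\pi,a_n}-\tilde Y_i^{\pi,j}+\sum_{k=i}^{n-1}\Big(h_kf_k^{\pi,a_k}-\int_{t_k}^{t_{k+1}}\hat Z_s^{a_k}\,dW_s\Big).$$
By Lemma 2.3 and BDG, this sequence satisfies
$$\|\nu\|_4\le C\langle x\rangle,\qquad\|G^-\|_2\le\Lambda(x)\sqrt h.\tag{20}$$

**Step 3: the delayed optimal strategy.** Let $(\tau_q,\alpha_q)$ be the optimal strategy from $(t_i,j)$, with $N$ switches. For $1\le q\le N$, let $\bar\tau_q$ be the first date of $\Re\cap(t_i,T]$ that is at least $\tau_q$. Put $\bar\tau_0=t_i$, and $\bar\tau_q=\infty$ for $q>N$. These are stopping times, and $0\le\bar\tau_q-\tau_q\le|\Re|$ for $q\le N$.

Set $a_k=\alpha_q$ when $\bar\tau_q\le t_k<\bar\tau_{q+1}$. This sequence is adapted, starts at $j$, changes only at dates of $\Re$, and has $\nu\le N$. Define
$$\omega_q=\mathbf 1_{\{q\le N\}}\big(|X_{\bar\tau_q}-X_{\tau_q}|+|Y_{\bar\tau_q}-Y_{\tau_q}|+|K_{\bar\tau_q}-K_{\tau_q}|\big),\qquad\Sigma=\sum_{q\ge1}\omega_q .$$
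By (12) and the Hölder and Markov inequalities,
$$\|\Sigma\|_2\le\sum_q\mathbb P(N\ge q)^{1/4}\|\omega_q\|_4\le\Lambda(x)|\Re|^{1/2}\sum_q\frac{\|N\|_8^2}{q^2}\le\Lambda(x)|\Re|^{1/2}.$$

For every $k>i$ we have $Y_k^{\pi,a_{k-1}}\ge\tilde Y_k^{\pi,a_k}-c^{a_{k-1}a_k}(X^\pi_k)$. At $k=n$ this is the assumption on $g$. The triangle inequality for the costs then gives
$$e_k^{a_{k-1}}-\tilde e_k^{a_k}\le\sum_{q:\ \bar\tau_q=t_k}\Big(\big[Y^{\alpha_{q-1}}_{\bar\tau_q}-Y^{\alpha_q}_{\bar\tau_q}+c^{\alpha_{q-1}\alpha_q}(X_{\bar\tau_q})\big]+L\mathcal D\Big).$$
The square bracket vanishes if $\bar\tau_q$ is replaced by $\tau_q$. It is therefore at most $C\omega_q$.

Next, $K^{\alpha_q}_{\bar\tau_q}\ge K^{\alpha_q}_{\tau_q}=K^{\alpha_q}_{\tau_{q+1}\wedge T}$ for $0\le q\le N$. Therefore
$$\sum_{k=i}^{n-1}\Delta K_k^{a_k}=\sum_{q=0}^N\big(K^{\alpha_q}_{\bar\tau_{q+1}\wedge T}-K^{\alpha_q}_{\bar\tau_q}\big)\le\sum_{q=1}^N\big(K^{\alpha_{q-1}}_{\bar\tau_q}-K^{\alpha_{q-1}}_{\tau_q}\big)\le\Sigma .$$
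Using (F2) for the conditional expectations in $G$, we find that this sequence satisfies
$$\|\nu\|_4\le C\langle x\rangle,\qquad\|G^+\|_2\le C\|\Sigma\|_2+L\|N\mathcal D\|_2\le\Lambda(x)|\Re|^{1/2}.\tag{21}$$

**Step 4: Gronwall's lemma.** Since $\Gamma\ge0$, the sequence of Step 2 bounds the negative part of (18), and the sequence of Step 3 bounds its positive part. Combining (17), (19), (20), (21) and Corollary 5.3, and summing over $j$, we get
$$\|\tilde e_i-\chi_i\|_2\le\Lambda(x)|\Re|^{1/2}+C\sum_{k=i+1}^{n-1}h_k\|\tilde e_k\|_2 .$$
Also $\|\chi_i\|_2\le\vartheta\|\tilde e_i\|_2+C\|\mathcal D\|_2$ with $\vartheta<1$. The discrete Gronwall lemma gives
$$|u(0,x)-\tilde Y^\pi_0|\le\Lambda(x)|\Re|^{1/2}.\tag{22}$$

**Step 5: the maximum over the grid.** For $k<n$ we have $\tilde Y^\pi_k=\tilde u_k(X^\pi_k)$. Here $\tilde u_k(y)$ is the initial value, before projection, of the scheme started from $y$ with horizon $T-t_k$ on the shifted grids. Adding $0$ to the shifted reflection dates does not affect this value, and the resulting mesh is at most $|\Re|$.

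The constants in (22) are uniform in the horizon and the grids. Hence
$$|u(t_k,y)-\tilde u_k(y)|\le\Lambda(y)|\Re|^{1/2}\quad\text{for all }k<n\text{ and }y\in\mathbb R^d.$$
This bound survives projection, because $\mathcal P(y,\cdot)$ is $1$-Lipschitz for $|\cdot|_\infty$ and fixes $u(t_k,y)$. With Proposition 3.1 we obtain, for all $k\le n$,
$$|e_k|+|\tilde e_k|\le\Lambda(X_{t_k},X^\pi_k)\big(\mathcal D+|\Re|^{1/2}\big).$$
Now (F1) and Hölder's inequality prove (3).

### 6.2 The component $Z$

Let $R$ be arbitrary again. For $t\in[t_k,t_{k+1})$,
$$Y_t-U_t=\mathbb E_t[Y_t-Y_{t_{k+1}}]+\mathbb E_te_{k+1}.$$
By Proposition 3.1, the first term is at most $\Lambda(X_t)\sqrt h$ in norm. The second is at most $\mathbb E_t\max_l|e_l|$. So (3) and Doob's inequality give
$$\|(Y-U)^*\|_2\le\Lambda(x)|\Re|^{1/2}.$$
By Lemmas 2.2 and 2.3, the finite-variation part of $Y-U$ has total variation at most $C\langle x\rangle$ in $L^2$. Apply (5) to $Y-U$ and take expectations:
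$$\mathbb E\int_0^T|Z-\hat Z|^2dt\le\|(Y-U)^*\|_2^2+C\langle x\rangle\|(Y-U)^*\|_2\le\Lambda(x)|\Re|^{1/2}.\tag{23}$$
View $Z^\pi$ as a step process and write
$$Z-Z^\pi=(Z-\Pi Z)+\Pi(Z-\hat Z)+(\Pi\hat Z-Z^\pi).$$
Corollary 4.3, estimate (23) and Lemma 2.3(c) bound the three terms in turn. This proves (4). ∎

## 7. Proof of Theorem 2

Take $d=2$, $T=1$, $b=0$, $\sigma=\mathrm{Id}$, $f=0$ and $x=(1,0)$. For $y=(y_1,y_2)$, let
$$c^{12}(y)=1+2|y_1|,\qquad c^{21}(y)=1,\qquad g(y)=(-1-|y_1|,\,0).$$
These data satisfy (H).

Let $B=1+W^1$. By Tanaka's formula, the solution of (1) has $Y=(-1-|B|,0)$. The only nonzero entry of $Z$ is $Z^{11}=-\operatorname{sgn}B$. The process $K^1$ is the local time of $B$ at $0$, and $K^2=0$. The minimality condition holds because $Y^1-Y^2+c^{12}(X)=|B|$.

Below, $G$ is a standard normal variable and $c_*>0$ is an absolute constant that may decrease from line to line.

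**Proof of (a).** Here $h=1/n$. By backward induction, $Y^{\pi,1}_k\le-1$ and $Y^{\pi,2}_k=0$. So $Y^{\pi,1}$ is the discrete Snell envelope of the payoff
$$-1-|B_{t_k}|-|B_{t_k}|\mathbf 1_{\{k<n\}}.$$
Put $\gamma(y)=\mathbb E|y+\sqrt h\,G|-|y|$. Then $\gamma\ge0$, and $\gamma(y)\ge c_*\sqrt h$ for $|y|\le\sqrt h$. The Doob decomposition of $|B_{t_k}|$ gives
$$Y^1_0-Y^{\pi,1}_0=\min_\tau\mathbb E\Big[\sum_{k<\tau}\gamma(B_{t_k})+|B_{t_\tau}|\mathbf 1_{\{\tau<n\}}\Big],\tag{24}$$
where $\tau$ runs over stopping times with values in $\{0,\dots,n\}$.

Let $\nu\ge1$ be the first $k$ with $|B_{t_k}|\le\sqrt h$, and let
$$E=\{\nu<n,\ |B_{t_\nu}|\ge\sqrt h/2\}.$$
On $E$, the integrand in (24) is at least $c_*\sqrt h$. If $\tau\le\nu$, its last term is at least $\sqrt h/2$. If $\tau>\nu$, the sum contains $\gamma(B_{t_\nu})$.

It remains to bound $\mathbb P(E)$ from below. A Gaussian density centred outside $[-\sqrt h,\sqrt h]$ is monotone on that interval. One of the two outer quarters therefore carries at least a quarter of the interval's mass, and so $\mathbb P(E)\ge\mathbb P(\nu<n)/4$. By the strong Markov property at the first zero of $B$, and since $1/2\le t_{n-1}$,
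$$\mathbb P(\nu<n)\ge\mathbb P\big(B\text{ hits }0\text{ before time }1/2\big)\,\mathbb P(|G|\le1).$$
The right side is a positive absolute constant, which proves (a).

**Proof of (b).** Let $1/2\le t<s\le1$. The event $\{|B_t|\le\sqrt{s-t}\}$ has probability at least $c_*\sqrt{s-t}$. On this event, each sign of $B_s$ has conditional probability at least $\mathbb P(G>1)$ given $\mathcal F_t$. So for every $\mathcal F_t$-measurable $V$,
$$\mathbb E|\operatorname{sgn}B_s-V|^2\ge c_*\sqrt{s-t}.$$
The grid cuts $[1/2,1]$ into at most $n$ intervals, of lengths $\ell_k$. Apply the last bound with $t=\max(t_k,1/2)$ and integrate in $s$. By convexity, the error in (b) is at least
$$c_*\sum_k\ell_k^{3/2}\ge c_*\,2^{-3/2}\,n^{-1/2}.\qquad∎$$

**Remark.** The example uses a cost with a kink, which (H) allows. We do not claim that order $1/4$ for $Z$ remains optimal for constant or smooth costs.
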